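# Sound and velocity correlations in a granular pipe

Claude

*Autonomous unpublished manuscript*

**Abstract.** A row of $N$ inelastic disks between two hot walls is studied in a stochastic version of Zhou's thin pipe, in which collisions occur at random times and a linear restoring force carries sound. The large-$N$ velocity correlations are derived for every inelasticity $\epsilon=1-r$, with no closure assumption and no fitted parameter. The ratio of correlated to random motion at the center equals the cooling rate times the acoustic crossing time, multiplied by a crossover function bounded away from zero and infinity. It is therefore of order $N\epsilon$ from the quasi-elastic limit down to $r=0$. Zhou's empirical coefficient $a_1$, measured as $1.471$ for hard disks, is $3/2+O(N^{-1/2})$ in this model. The temperature profile is governed by $\epsilon N^{3/2}$ and decays algebraically when this parameter is large.

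## I. Introduction

When a granular system is heated at its boundaries, the grains in its interior tend to move together. Zhou [1] examined this effect for hard disks in a pipe too narrow for passing. His theory describes correlations between neighboring relative velocities by two empirical coefficients, $a_1$ and $a_2$. It gives a hyperbolic cosine profile with squared decay constant $(3-2a_1)\epsilon$, and it is quantitative only for weak inelasticity.

Two of his observations were left unexplained. The fitted $a_1$ is so close to $3/2$ that $3-2a_1$ nearly vanishes. Also, the fraction $R$ of random motion at the center is controlled by $N\epsilon$, even far from the elastic limit, whereas his profile is controlled by $N\sqrt\epsilon$.

Later work has followed two lines. In the first, granular correlations were calculated by fluctuating hydrodynamics [2], or in lattice models with random collisions [3–5]. These correlation results mainly concern cooling or uniformly heated systems. For boundary heating, Plati and Puglisi [6] found scale-free correlations in a viscous lattice, which has neither collisional noise nor sound.

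The second line concerns elastic systems. Heat conduction in narrow hard-particle channels is anomalous [7]. The standard solvable model of this anomaly is a harmonic chain with random elastic collisions [8,9], whose energy obeys a fractional heat equation [10]. The effect of partially reflecting walls was described in [11,12]. Komorowski and Olla [13] proved the corresponding time-dependent limit for smoothed energy profiles.

Here we put Zhou's inelastic disk collisions into such a chain and derive both of his observations. An equation for the energy profile is not enough for this purpose. The correlated motion is at most of order $N^{-1/2}$, and the central temperature can be as small as $N^{-3/2}$. We need both quantities on a single bond, with errors controlled uniformly in $r$. To our knowledge, no such result was available for a wall-heated system with inelastic collisions. The proofs apply to the stochastic pipe, not to deterministic hard disks.

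## II. The stochastic pipe model

### A. The system

There are $N=2n$ disks of unit mass, labeled $l=1,\dots,N$. Disk $l$ has velocity $\vec u_l=(u_l,u'_l)$, where the prime marks the transverse component. Bond $j$ has relative velocity $\vec v_j=\vec u_{j+1}-\vec u_j=(v_j,v'_j)$. Between collisions,

$$\dot g_j=cv_j,\qquad \dot u_l=c(g_l-g_{l-1}),\qquad g_0=g_N=0 .\tag{1}$$

Here $g_j/c$ is the deviation of a gap from its mean, and $c$ is the sound speed in disks per unit time.

Each bond collides at independent Poisson times of rate $\gamma$, according to the rule of [1]:

$$\vec u_j\to\vec u_j+p(\hat n\cdot\vec v_j)\hat n,\qquad \vec u_{j+1}\to\vec u_{j+1}-p(\hat n\cdot\vec v_j)\hat n,\qquad p=\frac{1+r}2 .\tag{2}$$

The normal $\hat n=(\cos\varphi,\sin\varphi)$ is drawn afresh each time from a probability density even in $\varphi$. The walls act on $u_1$ and $u_N$ as Langevin baths with friction $\lambda>0$ and unit temperature.

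### B. Parameters and variables

Let $a=\langle\cos^2\varphi\rangle$, $a'=1-a$ and $\beta=\langle\cos^2\varphi\sin^2\varphi\rangle$. Then $0<\beta<aa'$. For $0\le r<1$ put

$$\delta=\frac{1-r}{1+r},\quad \nu=\gamma pa,\quad \tau=\frac{\beta+aa'\delta}{\beta+a'\delta},\quad \zeta=\gamma p\epsilon\tau,\quad q=\Big(\frac{c-\lambda}{c+\lambda}\Big)^2 .$$

We shall see that $\nu$ is a viscosity, $\zeta$ is the cooling rate, and $q$ is the fraction of long-wave energy reflected by a wall. The strength of dissipation relative to conduction is

$$\Lambda=\frac{\delta n^{3/2}}{aA}=\frac{16\sqrt{\pi ap}}{3}\,\epsilon\Big(\frac{\gamma n}{c}\Big)^{3/2},\qquad A=\frac{3}{32\sqrt\pi}\Big(\frac c\nu\Big)^{3/2}.\tag{3}$$

The granular temperatures are $X_j=\langle v_j^2\rangle/2$ and $Y_j=\langle v_j'^2\rangle/2$. We also write $x_j=j/n-1$, $d_j=\min(j,N-j)$ and $\eta=\min(1,\Lambda)$.

Throughout, $N$ is large, while $\gamma,c,\lambda$ and the law of $\varphi$ are fixed. Constants $C$, including those implicit in $O(\cdot)$, never depend on $N$ or $r$.

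### C. The steady state

For $0<\alpha<2$ and $|x|<1$, define

$$\mathcal D_\alpha F(x)=\mathrm{PV}\!\int_{-1}^1J_\alpha(x,y)[F(x)-F(y)]\,dy+h_\alpha(x)F(x),\tag{4}$$

$$J_\alpha(x,y)=\sum_{m\in\mathbb Z}\frac{q^{|m|}}{|x-2m-(-1)^my|^{1+\alpha}},\qquad h_\alpha(x)=\frac{1-q}{\alpha}\sum_{m\ge0}\sum_\pm\frac{q^m}{(2m+1\pm x)^{\alpha}} .$$

Equivalently, $\mathcal D_\alpha F(x)=\mathrm{PV}\int_{\mathbb R}[F(x)-\tilde F(y)]\,|x-y|^{-1-\alpha}dy$, where $\tilde F(2m+(-1)^my)=q^{|m|}F(y)$. For $\alpha=3/2$ this is the conduction operator known from the elastic chain [11–13].

Let $\mathcal H$ consist of the functions in $H^{3/4}(\mathbb R)$ that vanish outside $(-1,1)$. The kernel $J_{3/2}$ is comparable to $|x-y|^{-5/2}$, and $h_{3/2}$ to $(1-|x|)^{-3/2}$. The quadratic form of $\mathcal D_{3/2}$ is therefore equivalent to the squared norm of $\mathcal H$. Hence, for each $\Lambda\ge0$,

$$\mathcal D_{3/2}F_\Lambda+\Lambda F_\Lambda=1\tag{5}$$

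has a unique weak solution in $\mathcal H$.

**Result 1 (profile).** *Let $N\to\infty$, with $r$ varying in any way such that $\Lambda\to\Lambda_0$, and let $x_l\to x\in(-1,1)$. Then*

$$\frac{1-X_l}{\Lambda}\to F_{\Lambda_0}(x)\quad(\Lambda_0<\infty),\qquad\quad p\tau\Lambda X_l\to h_{3/2}(x)\quad(\Lambda_0=\infty).\tag{6}$$

Next fix a smooth weight $\chi\ge0$, not identically zero, with compact support in $(-1,1)$. The collision averages of relative velocities $s$ bonds apart are

$$V_s=\tfrac12\sum_l\chi(x_l)\big\langle(\hat n\cdot\vec v_l)\;\hat n\cdot(\vec v_{l+s}+\vec v_{l-s})\big\rangle ,$$

where the brackets include the average over $\varphi$. We define $a_1$ by $V_1=-\frac12(1-a_1\epsilon)V_0$. This is Zhou's relation averaged over the bulk, with the local mean square in place of the product of neighboring rms values. The same relation for the longitudinal components alone defines $a_2$.

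**Result 2 (relative velocities).** *Uniformly in $0\le r<1$, and for each fixed $s\ge2$,*

$$a_1=\frac32+O(N^{-1/2}),\qquad a_2=\frac{3\tau}{2a}+O(N^{-1/2}),\qquad \frac{V_s}{V_0}=\frac\epsilon2\big[1+O(N^{-1/2})\big].\tag{7}$$

### D. Correlated and random motion

Zhou's ratio of random to total motion on the central bond is

$$R=\frac{\langle v_n^2\rangle}{\langle u_n^2+u_{n+1}^2\rangle},\qquad\text{so that}\qquad \frac1R-1=\frac{\langle u_nu_{n+1}\rangle}{X_n}.$$

**Result 3 (coherence).** *As $N\to\infty$, uniformly in $0\le r<1$,*

$$\boxed{\ \frac1R-1=\frac{\zeta N}{c}\,\big[K(\Lambda)+o(1)\big]\ }\tag{8}$$

*The function $K$ is continuous and strictly positive on $[0,\infty]$, and*

$$K(\Lambda)=\frac{\mathcal D_{1/2}F_\Lambda(0)}{3[1-\Lambda F_\Lambda(0)]},\qquad K(\infty)=\frac{\sum_{m\ge0}q^m(2m+1)^{-1/2}}{\sum_{m\ge0}q^m(2m+1)^{-3/2}} .\tag{9}$$

*For matched walls, $\lambda=c$, we have $K(0)=\sqrt2\,\Gamma(3/4)^2/\pi^{3/2}\approx0.38$ and $K(\infty)=1$.*

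In particular, $N\epsilon/C\le 1/R-1\le CN\epsilon$ at every inelasticity. If $N\epsilon$ is held fixed, then $\Lambda\to\infty$, and the curves for different $N$ collapse onto

$$R=\frac1{1+K(\infty)\,\gamma N\epsilon/c}.\tag{10}$$

## III. Relative motion

### A. Exact equations

**Collisions.** Averaged over $\varphi$, collisions on bond $j$ transfer longitudinal momentum at rate $\nu v_j$. The mean squared transfer per unit time is $2\gamma p^2[(a-\beta)X_j+\beta Y_j]$. Only these two quantities enter the evolution of second moments. The second moments of $(g,u)$ are therefore exactly those of the linear chain

$$\dot g_j=cv_j,\qquad\dot u_l=\sigma_l-\sigma_{l-1},\qquad \sigma_j=cg_j+\nu v_j+\sqrt{2\nu\theta_j}\,\xi_j ,\tag{11}$$

with $\sigma_0=\lambda u_1+\sqrt{2\lambda}\,\xi_0$, $\sigma_N=-\lambda u_N+\sqrt{2\lambda}\,\xi_N$, and independent white noises $\xi_j$. The transverse velocities obey the same equations with $c=\lambda=0$, viscosity $\nu'=\gamma pa'$ and noise temperatures $\theta'_j$. Here

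$$\theta=p\Big[X-\frac\beta a(X-Y)\Big],\qquad \theta'=p\Big[Y+\frac\beta{a'}(X-Y)\Big].\tag{12}$$

This representation adapts the method of self-consistent reservoirs [14].

The drifts of $(g,u)$ and of $v'$ are stable. Indeed, an undamped longitudinal mode would need $v=0$ and $u_1=0$, and hence $u=g=0$. An undamped transverse mode would need $v'=0$. Stationary moments are thus linear in the noise temperatures:

$$X=M\theta+b,\qquad Y=M'\theta',\qquad \langle u_nu_{n+1}\rangle=\sum_jW_j\theta_j+w .\tag{13}$$

The entries of $M,M',b$ are nonnegative. When $\theta=\theta'=1$, the linear chains are in equilibrium. This gives the sum rules

$$\sum_jM_{lj}+b_l=1,\qquad\sum_jM'_{lj}=1,\qquad\sum_jW_j+w=0 .\tag{14}$$

At finite times, Duhamel's formula expresses $(X,Y)$ as a convergent term plus a convolution with its own past. The kernel is nonnegative, and its integrated row sums are at most $p<1$, by (12) and (14). So from any initial state of finite mean energy, the moments converge to the unique solution of (12) and (13).

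**Energy balance.** Inverting (12) gives

$$aX=a(1+\delta)\theta+\kappa(\theta-\theta'),\qquad a'Y=a'(1+\delta)\theta'+\kappa(\theta'-\theta),\tag{15}$$

where $\kappa=aa'\beta/[p(aa'-\beta)]$. For a pair $\mathbf F=(F,F')$, define $L_N\mathbf F$ to have the two components

$$a\sum_{j\ne l}M_{lj}(F_l-F_j)+ab_lF_l+\kappa(F_l-F_l'),\qquad a'\sum_{j\ne l}M'_{lj}(F'_l-F'_j)+\kappa(F'_l-F_l).$$

Put $\Theta=(\theta,\theta')$, $\mathbf f=(f,f')=(1-\theta,1-\theta')$ and $\mathsf a=\mathrm{diag}(a,a')$. Equations (13)–(15) become

$$(L_N+\delta\mathsf a)\Theta=(ab,0),\qquad\text{or equivalently}\qquad L_N\mathbf f=\delta\mathsf a\Theta .\tag{16}$$

These are the equations of a two-legged resistor network with leakage, so the maximum principle applies.

**Sound.** At frequency $\omega\ne0$ the chain (11) has complex viscosity $\nu_\omega=\nu+c^2/(i\omega)$. Let $z$ be the root of $z+z^{-1}-2=i\omega/\nu_\omega$ with $|z|<1$, and put

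$$Z=\nu_\omega(1-z),\qquad B=\frac1{i\omega+2Z},\qquad \rho=\frac{Z-\lambda}{Z+\lambda z},\qquad D=1-\rho^2z^{2N}.$$

The wave $\psi_l=z^{-l}+\rho z^{l-1}$ satisfies the wall condition $\nu_\omega(\psi_1-\psi_0)=\lambda\psi_1$. Matching it to its mirror image gives the symmetric response of $u_l$ to a force on disk $j$:

$$G_{lj}=\frac BD\,z^{j-l}(1+\rho z^{2l-1})(1+\rho z^{2N-2j+1}),\qquad l\le j .$$

A stress on bond $j$ produces the response $U_{lj}=G_{lj}-G_{l,j+1}$ in $u_l$, and $H_{lj}=U_{l+1,j}-U_{lj}=H_{jl}$ in $v_l$. Explicitly,

$$\begin{aligned}U_{lj}&=\frac BD(1-z)z^{j-l}(1+\rho z^{2l-1})(1-\rho z^{2N-2j}),&&l\le j,\\ H_{lj}&=\frac BD(1-z)^2z^{j-l-1}(1-\rho z^{2l})(1-\rho z^{2N-2j}),&&l<j .\end{aligned}\tag{17}$$

Writing $\int_\omega$ for $\int_{\mathbb R}d\omega/2\pi$, the coefficients in (13) are

$$\begin{aligned}M_{lj}&=\nu\int_\omega|H_{lj}|^2,& b_l&=\lambda\int_\omega\big(|U_{1l}|^2+|U_{1,N-l}|^2\big),\\ W_j&=2\nu\,\mathrm{Re}\int_\omega U_{nj}\overline{U_{n+1,j}},& w&=4\lambda\,\mathrm{Re}\int_\omega G_{1n}\overline{G_{1,n+1}} .\end{aligned}\tag{18}$$

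The formula for $M$ also gives $M'$, on setting $c=\lambda=0$ and replacing $\nu$ by $\nu'$. Mirror symmetry gives $W_j=W_{N-j}$.

### B. The kernels

**Bounds.** As $\omega\to0$,

$$z=\exp\Big[-\frac{i\omega}c-\frac{\nu\omega^2}{2c^3}+O(\omega^3)\Big],\qquad B\to\frac1{2c},\qquad\rho\to\rho_0=\frac{c-\lambda}{c+\lambda}.\tag{19}$$

As $|\omega|\to\infty$, we have $z\sim\nu/(i\omega)$ and $Z\to\nu$. Summation by parts for the wave $z^l$ gives $\mathrm{Re}\,Z=\nu|1-z|^2/(1-|z|^2)>0$. Since $Z+\lambda z=z(Z+i\omega+\lambda)$, neither $B$ nor $\rho$ has a real pole. Consequently

$$|\rho|\le C,\quad |B|^2\le \frac C{1+\omega^2},\quad |1-z|\le C\min(1,|\omega|),\quad |z|^2\le\frac1{1+\omega^2/C}.$$

Also $|D|\ge1/C$, because $|\rho|$ stays below one near $\omega=0$ and $z^{2N}$ is uniformly small elsewhere. These bounds are uniform in $r$, since $\nu\in[\gamma a/2,\gamma a]$. For fixed $\mu\ge0$ and all $s\ge0$ they give

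$$\int_\omega|B|^2|1-z|^\mu|z|^s\le C(1+s)^{-(\mu+1)/2}.\tag{20}$$

Without walls, the response is $H^0_{lj}=B(1-z)^2z^{|l-j|-1}$ for $l\ne j$, and $H^0_{ll}=-2B(1-z)$. Denote the corresponding longitudinal and transverse kernels by $m(l-j)$ and $m'(l-j)$. Let

$$s_{lj}=\min(l+j,\,2N-l-j),\qquad\text{so that}\qquad \max(d_l,d_j,|l-j|)\le s_{lj}\le N .$$

Expanding $G$ shows that, for all $l,j$,

$$|H_{lj}-H^0_{lj}|\le C\,|B/D|\,|1-z|^2|z|^{s_{lj}-1}.\tag{21}$$

For the transverse chain, $\rho=1$ and $B=z/[\nu'(1-z^2)]$, while $1-z\sim\sqrt{i\omega/\nu'}$ at small $\omega$. Thus $1-|z|\ge|1-z|/C$, and the right side of (21) is at most $C(|1-z|+1/N)|z|^{s_{lj}}$. The counterpart of (20) is $\int_\omega|1-z|^\mu|z|^s\le Cs^{-\mu-2}$ for $s\ge2$.

For $l\ne j$ we obtain

$$\begin{gathered}M_{lj}\asymp m(l-j)\asymp|l-j|^{-5/2},\qquad b_l\asymp d_l^{-3/2},\qquad M'_{lj}+m'(l-j)\le C|l-j|^{-4},\\ |M_{lj}-m(l-j)|\le Cs_{lj}^{-5/2},\qquad|M'_{lj}-m'(l-j)|\le Cs_{lj}^{-4},\end{gathered}\tag{22}$$

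and $|W_j|\le C|j-n|^{-3/2}$ for $j\ne n$. Here $\asymp$ denotes two-sided bounds with uniform constants. For the lower bounds, restrict (18) to a small fixed interval around $\omega=0$. On it, every factor in (17) containing $\rho$ is bounded away from zero.

Let $L$ be the network operator on $\mathbb Z$ with kernels $m,m'$ and with $b=0$. If $\mathbf F$ is extended by zero outside the pipe, (22) gives

$$|(L_N\mathbf F-L\mathbf F)_l|\le C\sum_j(d_l+|l-j|)^{-5/2}|\mathbf F_j|+Cd_l^{-3/2}|\mathbf F_l| .\tag{23}$$

**Limits.** Put $A_*=\sqrt{c/\nu}/(8\sqrt\pi)$. If $x_l\to x$ and $x_j\to y$ in $(-1,1)$, with $y\ne0,\pm x$, then

$$\frac{n^{5/2}M_{lj}}A\to J_{3/2}(x,y),\quad\frac{n^{3/2}b_l}A\to h_{3/2}(x),\quad\frac{n^{3/2}W_j}{A_*}\to J_{1/2}(0,y),\quad\frac{n^{1/2}w}{A_*}\to h_{1/2}(0).\tag{24}$$

To prove this, pass to a subsequence on which $\nu$ converges, and set $\omega=t/\sqrt n$. The bounds above make the contribution of large $|t|$ uniformly small. For bounded $t$, expand $1/D$ in its uniformly convergent geometric series.

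Each response is then a sum over reflected paths. A path of length $n\ell$ with $k$ reflections has amplitude proportional to $\pm\rho^kz^{n\ell}$. For $H$ the limiting lengths are $|x-2m-(-1)^my|$, with $k=|m|$. They are distinct because $y\ne\pm x$. The limiting lengths in $U$ and $G$ are likewise distinct.

By (19), the product of two different paths carries a phase $\exp[it\sqrt n(\ell-\ell')/c]$. Its integral tends to zero by the Riemann–Lebesgue lemma. The remaining terms are $q^k$ times

$$\nu\int_\omega\frac{\omega^4}{4c^6}e^{-\nu\omega^2s/c^3}=As^{-5/2},\qquad 2\nu\int_\omega\frac{\omega^2}{4c^4}e^{-\nu\omega^2s/c^3}=A_*s^{-3/2},$$

for $M$ and $W$ respectively, where $s=n\ell$. For $b$ and $w$, use $\lambda(1+\rho_0)^2=c(1-q)$. The corresponding integrals are $\frac23(1-q)As^{-3/2}$ and $2(1-q)A_*s^{-1/2}$. Summing over paths gives (24).

### C. Profile of the temperature

**Preliminary bounds.** The maximum principle gives $0\le\Theta\le1$. The constant pair $t\,(1,\kappa/(\kappa+a'\delta))$, with $t=ab_{\min}/(ab_{\min}+\delta)$, is a subsolution of (16). Since $b_{\min}\ge n^{-3/2}/C$,

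$$\Theta\ge\frac1{1+C\Lambda},\qquad 0\le\mathbf f\le C\eta .\tag{25}$$

We also need a local estimate. Suppose that $|\mathbf F|\le I_0$ on $\mathbb Z$, and that $|(L+\delta\mathsf a)\mathbf F|\le I_1$ for $|j-l|<d$. Then

$$\delta|\mathbf F_l|\le C\,(I_1+I_0d^{-3/2}).\tag{26}$$

Indeed, take $\psi_j=\min\{1,(j-l)^2/d^2\}$ on both legs. Inside the window, $\psi_{j+s}+\psi_{j-s}-2\psi_j\le2\min(1,s^2/d^2)$, so $L\psi\ge-Cd^{-3/2}$. The function $I_0\psi+C(I_1+I_0d^{-3/2})/\delta$ therefore dominates $\pm\mathbf F$ by the maximum principle.

Apply (26) to $\Theta$ with $d=d_l/2$, using (16), (22) and (23). This gives

$$\delta\Theta_l\le Cd_l^{-3/2}.\tag{27}$$

**Quasi-elastic regime, $\Lambda_0<\infty$.** By (25), $\mathbf F=\mathbf f/\Lambda$ is bounded. It satisfies $L_N\mathbf F=aAn^{-3/2}\mathsf a(1-\Lambda\mathbf F)$. Take the scalar product with $\mathbf F$ and use (22). With $F$ extended by zero,

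$$\sum_{l\ne j\in\mathbb Z}\frac{(F_l-F_j)^2}{|l-j|^{5/2}}+\sum_l(F_l-F'_l)^2\le Cn^{-1/2}.\tag{28}$$

The first sum is comparable to $\int_{-\pi}^\pi|k|^{3/2}|\hat F(k)|^2dk$. The Cauchy–Schwarz inequality then gives $|F_l-F_j|\le C|x_l-x_j|^{1/4}$. The second sum shows that $F-F'\to0$ uniformly. Along a subsequence, both components therefore converge uniformly to one function $F$. It lies in $\mathcal H$ by Fatou's lemma.

Place a test function $\chi\in C_c^\infty(-1,1)$ on both legs. By (22) and the evenness of $m$, jumps shorter than $tn$ contribute $O(t^{1/2}n^{-3/2})$ to the first component of $L_N\chi$. Longer jumps are handled by (24) and dominated convergence. The second component is $O(n^{-2})$. Letting $t\to0$, we find that $n^{3/2}L_N\chi/(aA)$ converges boundedly to $(\mathcal D_{3/2}\chi,0)$.

The symmetry of $L_N$ now gives

$$\int F\,\mathcal D_{3/2}\chi\,dx=\int\chi\,(1-\Lambda_0F)\,dx .$$

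Such test functions are dense in $\mathcal H$, so $F=F_{\Lambda_0}$ and the whole sequence converges. Since $\delta/\Lambda\to0$, Eq. (15) yields the first part of (6). By (25), $1-\Lambda_0F_{\Lambda_0}>0$.

**Stronger inelasticity, $\Lambda_0=\infty$.** Equation (27) and $\Theta\le1$ imply $\sum_j|\Theta_j|=o(n)$. Let $\Theta^*$ be the constant pair solving $(L+\delta\mathsf a)\Theta^*=(ab_l,0)$. It is $O(1/\Lambda)$. For small fixed $t>0$, put

$$\mathbf F_j=\Theta_j\,\mathbf 1_{|j-l|\le2tn}-\Theta^* .$$

Then $|\mathbf F|\le C/\Lambda$ by (27). For $|j-l|<tn$, Eqs. (16), (22) and (23) give

$$\big((L+\delta\mathsf a)\mathbf F\big)_j=\big(a(b_j-b_l),0\big)+o(n^{-3/2}).$$

By (24), $n^{3/2}|b_j-b_l|\le Ct+o(1)$ in this window. Applying (26) and then letting $t\to0$ gives $\Theta_l=\Theta^*+o(1/\Lambda)$.

In terms of (15), the equations for $\Theta^*$ read $X^*=\theta^*+b_l$ and $Y^*=\theta'^*$. Combining them with (12) gives

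$$Y^*=\frac{\beta X^*}{\beta+a'\delta},\qquad aX^*+a'Y^*=\tau X^*,\qquad \frac{\epsilon\tau}2X^*=ab_l .\tag{29}$$

With (24), this completes the proof of Result 1. It also identifies $\zeta$, since a bond dissipates energy at the rate $\gamma p\epsilon(aX+a'Y)\simeq\zeta X$.

For matched walls the weak-dissipation profile is explicit. Getoor's formula [15] states that, for $q=0$, $\mathcal D_\alpha(1-x^2)^{\alpha/2}=\pi/\sin(\pi\alpha/2)$ on $(-1,1)$. Hence

$$F_0(x)=\frac{(1-x^2)^{3/4}}{\sqrt2\,\pi}.\tag{30}$$

### D. Correlations between relative velocities

Fix $s\ge1$ and let $S_l=\frac12\langle v_l(v_{l+s}+v_{l-s}-2v_l)\rangle$. In equilibrium $S_l=-\mu_s$, where $\mu_1=3$ and $\mu_s=2$ for $s\ge2$. By linearity,

$$S_l=-\mu_s-\sum_jE_{lj}f_j,\qquad E_{lj}=\nu\,\mathrm{Re}\int_\omega\overline{H_{lj}}\,(H_{l+s,j}+H_{l-s,j}-2H_{lj}).$$

Replacing $H$ by $H^0$ gives an even kernel $e(l-j)$. For $|l-j|>s$, the second difference multiplies both $H$ and $H^0$ by $z^{-s}(1-z^s)^2$. Thus (20) gives $|e(t)|\le C(1+|t|)^{-7/2}$.

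Let $x_l$ lie in the support of $\chi$. By (20) and (21), $E_{lj}-e(l-j)$ is $O(n^{-7/2})$ for $|l-j|>s$, and $O(n^{-2})$ for the remaining $2s+1$ values of $j$. Therefore

$$\sum_j|E_{lj}-e(l-j)|\le Cn^{-2}.$$

The walls contribute $O(n^{-3/2})$ to the equilibrium value of $S_l$. Letting $n\to\infty$ at fixed $r$ shows that $\sum_te(t)=-\mu_s$.

We now transfer the convolution onto the weight $\chi_l=\chi(x_l)$. We have $\sum_tt^2|e(t)|\le C$ and $\sum_j|\chi_{j+t}+\chi_{j-t}-2\chi_j|\le Ct^2/n$. Together with (25), these give

$$\sum_l\chi_lS_l=-\mu_s\sum_l\chi_l\theta_l+O(\eta/n).\tag{31}$$

The same equation holds for the transverse components, where $e(t)=O(|t|^{-4})$ and every $E_{lj}-e(l-j)$ is $O(n^{-3})$.

Add the two equations with weights $a$ and $a'$. Since $a\theta+a'\theta'=p(aX+a'Y)$,

$$V_s=\Big(1-\frac{\mu_sp}2\Big)V_0+O(\eta/n).$$

By (25), $V_0\ge n/[C(1+\Lambda)]$. The error in $V_s/V_0$ is thus $O(\Lambda/n^2)=O(\epsilon N^{-1/2})$. The leading term is $-\frac12(1-\frac32\epsilon)$ for $s=1$, and $\epsilon/2$ for $s\ge2$.

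For $a_2$, note that (22) gives $\sum_j|(M'\chi-\chi)_j|\le C/n$. Since $M'$ is symmetric, $\sum\chi(Y-\theta')=-\sum f'(M'\chi-\chi)=O(\eta/n)$. The algebra leading to (29), applied to weighted sums, then gives

$$\sum\chi(X-\theta)=\frac{\epsilon\tau}{2a}\sum\chi X+O(\eta/n).$$

Insert this in (31) with $s=1$, and use $X\ge1/(1+C\Lambda)$, which follows from (13), (14) and (25). This completes the proof of Result 2.

## IV. Collective motion

By (13) and (14),

$$\langle u_nu_{n+1}\rangle=\sum_{j\ne n}W_j(f_n-f_j)+wf_n .\tag{32}$$

The kernel $W_j$ is singular at the center, so uniform convergence of the profile does not justify taking the limit in this sum. We first prove

$$|f_j-f_n|\le C\eta\,|x_j|^{3/4}.\tag{33}$$

**Smoothness at the center.** Put $\mathbf F=\mathbf f/\eta$, extended by zero. Equations (16), (23), (25) and (27) give $|\mathbf F|\le C$ everywhere, and $|L\mathbf F|\le Cn^{-3/2}$ for $|x_j|\le3/4$.

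Choose smooth cutoffs, equal on the two legs. Let $\chi_1$ be one on $|x|\le1/2$ and zero on $|x|\ge3/4$. Let $\chi_2$ be one on $|x|\le1/8$ and zero on $|x|\ge1/4$.

Write $m_{PQ}$ for the conductance of $L$ between network sites $P$ and $Q$, and $\Delta$ for the value at $P$ minus the value at $Q$. By (22), each cutoff satisfies $|L\chi|+\sum_Qm_{PQ}(\Delta\chi)^2\le Cn^{-3/2}$. For $\mathbf F^{(1)}=\chi_1\mathbf F$, it follows that

$$(\mathbf F^{(1)},L\mathbf F^{(1)})=(\chi_1^2\mathbf F,L\mathbf F)+\tfrac12\sum_{P,Q}m_{PQ}(\Delta\chi_1)^2\mathbf F_P\mathbf F_Q\le Cn^{-1/2}.$$

Moreover, $|L\mathbf F^{(1)}|\le Cn^{-3/2}$ on the support of $\chi_2$. For $\mathbf F^{(2)}=\chi_2\mathbf F^{(1)}$, the product rule reads

$$L\mathbf F^{(2)}=\chi_2L\mathbf F^{(1)}+\mathbf F^{(1)}L\chi_2-\sum_Qm_{PQ}\,\Delta\chi_2\,\Delta\mathbf F^{(1)} .$$

The first two terms are $O(n^{-3/2})$ on $O(n)$ sites and vanish elsewhere. By Cauchy–Schwarz, the squared $\ell^2$ norm of the third is at most $Cn^{-3/2}(\mathbf F^{(1)},L\mathbf F^{(1)})$. Hence $\|L\mathbf F^{(2)}\|_2^2\le Cn^{-2}$. Also $\|\mathbf F^{(2)}\|_2^2\le Cn$.

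The $2\times2$ Fourier symbol of $L$ is bounded below by $|k|^{3/2}/C$, by the lower bounds on $m$ and $\kappa$. Therefore

$$\int_{-\pi}^\pi(|k|^3+n^{-3})\,|\hat{\mathbf F}^{(2)}|^2dk\le Cn^{-2}.$$

Using $|e^{iks}-1|^2\le C|ks|^{3/2}$ and Cauchy–Schwarz once more,

$$|\mathbf F^{(2)}_{n+s}-\mathbf F^{(2)}_n|^2\le\frac C{n^2}\int_{-\pi}^\pi\frac{|ks|^{3/2}\,dk}{|k|^3+n^{-3}}\le C\Big(\frac{|s|}n\Big)^{3/2}.$$

This is (33) for $|x_j|\le1/8$. Elsewhere (33) follows from (25).

**The ratio $R$.** By (33), the terms of (32) with $|x_j|\le t$ contribute at most $C\eta t^{1/4}n^{-1/2}$. The others converge by (24) and Sec. III C. We shall use the identity

$$A_*\Lambda n^{-1/2}=\frac{\gamma\epsilon N}{3c}.$$

If $\Lambda\to\Lambda_0<\infty$, then

$$\langle u_nu_{n+1}\rangle=\frac{\gamma\epsilon N}{3c}\big[\mathcal D_{1/2}F_{\Lambda_0}(0)+o(1)\big].$$

In this regime $X_n\to1-\Lambda_0F_{\Lambda_0}(0)>0$ and $p\tau\to1$.

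If $\Lambda\to\infty$, then $f\to1$ in the interior, and only the wall term of (32) survives:

$$\langle u_nu_{n+1}\rangle=A_*n^{-1/2}\big[h_{1/2}(0)+o(1)\big].$$

Dividing by $X_n$ from (6) gives the coefficient $h_{1/2}(0)/[3h_{3/2}(0)]=K(\infty)$.

Thus $(1/R-1)c/(\zeta N)\to K(\Lambda_0)$ along every sequence with $\Lambda\to\Lambda_0\in[0,\infty]$. Every $\Lambda_0$ is reached by such a sequence, so a diagonal argument shows that $K$ is continuous. Compactness of $[0,\infty]$ then makes the error in (8) uniform in $r$.

For $q=0$, integration by parts in (4) gives

$$\mathcal D_{1/2}(1-x^2)^{3/4}\big|_{x=0}=6\int_0^1y^{1/2}(1-y^2)^{-1/4}dy=\frac{6\,\Gamma(3/4)^2}{\sqrt\pi}.$$

With (30), this gives the stated value of $K(0)$.

**Positivity.** Clearly $K(\infty)>0$. For finite $\Lambda$, it suffices to show that $F_\Lambda$ is largest at the center, since (4) then gives $\mathcal D_{1/2}F_\Lambda(0)\ge h_{1/2}(0)F_\Lambda(0)>0$.

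Let $P_\mu F$ be the convolution of $\tilde F$ with $\frac\mu2e^{-\mu|x|}$, restricted to $(-1,1)$. Since $q<1$, this is a symmetric strict contraction. As quadratic forms,

$$\mathcal D_{3/2}=\frac2{\Gamma(5/2)}\int_0^\infty\mu^{1/2}(1-P_\mu)\,d\mu .\tag{34}$$

Consider the cone of even nonnegative functions that are nonincreasing on $[0,1]$. If $F$ lies in it, then $\Psi=P_\mu F$ is even and nonnegative, and

$$\Psi-\mu^{-2}\partial_x^2\Psi=F,\qquad\partial_x\Psi(0)=0,\qquad\partial_x\Psi(1)=-\mu\frac{1-q}{1+q}\Psi(1)\le0 .$$

The maximum principle for $\partial_x\Psi$ shows that $\Psi$ also lies in the cone.

Cut off the integral (34) at a finite $\mu$. The solution of (5) is then a Neumann series in an average of the $P_\mu$, applied to a positive constant, so it lies in the cone. As the cutoff is removed, the forms increase to that of $\mathcal D_{3/2}$ and remain uniformly coercive. Increasing closed forms converge in the strong resolvent sense [16], so the solutions converge in $L^2$ to $F_\Lambda$. The continuous function $F_\Lambda$ therefore lies in the cone. This completes the proof of Result 3.

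## V. Conclusion

In the stochastic pipe, the product $N\epsilon$ has a simple meaning. For matched walls and large $\Lambda$, the sound energy reaching a distance $s$ from a wall falls as $s^{-1/2}$. At the center it is therefore absorbed at the rate $c\langle u_nu_{n+1}\rangle/N$. Collisions remove energy at the rate $\zeta X_n$, and equating the two rates gives $1/R-1=\zeta N/c$. Equation (8) shows that this balance holds, up to a bounded factor, at every inelasticity.

The near cancellation $3-2a_1=0.058$ reported in [1] for $N=100$ becomes exact here as $N\to\infty$. Correspondingly, the quasi-elastic temperature dip is of order $\epsilon N^{3/2}$, smaller than the $\epsilon N^2$ of a local conduction law. The decay constant in [1] was tested at one system size, so those data do not distinguish the two scalings. Equation (7) also shows that correlations of relative velocities beyond nearest neighbors, which were dropped in [1], are of the same order $\epsilon$ as the correction that was kept.

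The model has a constant collision rate and sound speed, whereas for hard disks at constant pressure both grow as the temperature falls. This does not affect the terms linear in $\epsilon$. Suppose $\gamma$ and $c$ are replaced by bond-dependent values that tend to constants as $\epsilon\to0$ at fixed $N$. Then (14), (16) and (32) still hold. Since $\mathbf f=O(\epsilon)$, the change in the kernels enters only at higher order.

At strong inelasticity the model does differ from hard disks. It has no inelastic collapse, and it reproduces neither the law $-\log R\propto\epsilon^2$ nor the fitted value $a_2=0.6$ that Zhou found near collapse. Simulations of elastic hard disks also indicate a conductivity growing roughly as $N^{1/3}$ [7], compared with $N^{1/2}$ here. Extending (8) to the deterministic pipe remains open.
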